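\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin={3cm,3cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CT}{\mathcal T}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}
\newcommand{\bmm}{\mathbf m}
\newcommand{\br}{\mathbf r}
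\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Integer part patterns in the primes]{Integer part Hardy field and polynomial patterns in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the equidistribution of flows on nilmanifolds, we show that for all positive real numbers $c_1,\ldots,c_k$, every subset of the primes of positive upper relative density contains configurations $m,m+[n^{c_1}],\ldots,m+[n^{c_k}]$. This settles a problem of Frantzikinakis and extends the theorem of Tao and Ziegler to real exponents. More generally, we obtain patterns that mix integer polynomials with integer parts of Hardy field functions, and patterns given by strongly independent real polynomials. For strongly independent families we find, at a suitable scale, at least as many configurations as a random subset of the primes is expected to contain.
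\end{abstract}

\maketitle

\section{Introduction}

Given integer sequences $z_1,\ldots,z_k$, one would like to know which sets of integers contain configurations
\begin{equation}\label{E:pattern}
m,\quad m+z_1(n),\quad\ldots,\quad m+z_k(n).
\end{equation}
Sets of positive upper density contain them when $z_i(n)=in$, by Szemer\'edi's theorem, and when the $z_i$ are integer polynomials vanishing at $0$, by the theorem of Bergelson and Leibman \cite{BL}. Both statements remain true for relatively dense subsets of the primes. The first was transferred by Green and Tao \cite{GT1} and the second by Tao and Ziegler \cite{TZ1}.

For sets of positive density many other sequences are available. Frantzikinakis and Wierdl \cite{FW} found arithmetic progressions with difference $[a(n)]$, where $a$ belongs to a Hardy field. Frantzikinakis \cite{F2} treated several such functions, for instance $z_i(n)=[n^{c_i}]$ with non-integer $c_i>0$. Karageorgos and Koutsogiannis \cite{KK} treated integer parts of strongly independent real polynomials. Further families appear in \cite{BMR,Ts}.

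Frantzikinakis asked for the corresponding patterns in the primes. Problem~8 of \cite{F2} asks, for all positive real $c,c_1,c_2$, for prime configurations
\begin{equation}\label{E:problem}
\{m,m+[n^c],m+2[n^c]\}\qquad\text{and}\qquad\{m,m+[n^{c_1}],m+[n^{c_2}]\}.
\end{equation}
The first of these is also a case of Conjecture~B in \cite{FW}. If the exponents are rational, replacing $n$ by a power of $n$ reduces the problem to \cite{TZ1}. The later refinements of that theorem \cite{LW,TZ2,TZ3,MTW,KMTT} concern integer polynomials. Other results give the primes a different role: the parameter $n$ is prime while the configuration lies in a dense set of integers \cite{KK,KT}, or an ordinary progression is found among the Piatetski-Shapiro primes \cite{LP}. The density bounds of \cite{Mo} for patterns built from $[n^c]$ are too weak to reach the primes, and the quasipolynomial bounds announced in \cite{O} concern unrestricted progressions. We know of no earlier result for the second pattern in \eqref{E:problem} with two different irrational exponents.

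In this paper we solve the problem for any number of positive exponents, and inside any relatively dense set of primes (Corollary~\ref{C:powers}). Our main result, Theorem~\ref{T:main}, also covers the families of several Hardy field functions in \cite{F2} and the polynomial families in \cite{KK}. Theorem~\ref{T:sharp} is the analogue for the primes of the lower bound $\bar d(E)^{\ell+1}$ proved in those papers.

We start from the idea of \cite{KK}, which builds on \cite{F1,L}. An orbit on a nilmanifold at the times $[a(n)]$ can be read from a flow on a connected nilmanifold. Equidistribution of the flow is decided on the horizontal torus, and there strong independence excludes every obstruction, including the periodic ones. Two difficulties arise in the primes. First, the range of $n$ has to grow with the size of the primes, so the correspondence principle is not available. Secondly, the usual passage to a residue class modulo $W$ forces $W\mid[a(n)]$. This loses a power of $W$, whereas the sieve gains only a power of $\log W$.

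For the first difficulty we prove a finite form of the equidistribution theorem, valid at all but boundedly many of a sequence of widely separated scales (Theorem~\ref{T:equi}). It implies that, for bounded functions and at most scales, the number of configurations hardly changes when the real sequences are translated. For the second we transfer this \emph{invariance} to the primes, without passing to a residue class (Theorem~\ref{T:inv}). Averaging over the translations leaves a pattern given by integer polynomials, and only then do we use the modulus $W$.

Several devices come from earlier work. We use the PET induction of Bergelson \cite{B}, following leading terms as in \cite{Ts}, and Taylor expansion on short intervals as in \cite{F1,F2}. The replacement of unbounded functions by bounded ones is the densification method of Conlon, Fox and Zhao \cite{CFZ}, adapted to polynomials in \cite{TZ2,TZ3}. Replacing functions one at a time by structured ones is called stashing in \cite{Ma}, and it is applied to a difference of two counting operators in \cite{AS}. Selecting a stable scale by an energy argument is also a familiar step; see for example \cite{W}.

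\subsection*{Notation}
We write $\P$ for the primes and $\Lambda'(n)=\mathbf 1_{\P}(n)\log n$. The integer part, the fractional part and the distance to $\Z$ are $[t]$, $\{t\}$ and $\|t\|$; the first two act on vectors coordinatewise, and $|\cdot|$ is the maximum norm. The symbol $\E$ denotes an average, and $\E_x$ is always the average over the integers $N<x\le 2N$. We put $I_M=\Z\cap(M/\log M,M]$. All functions are real valued.

We let $N\to\infty$ with every other parameter fixed. Scales have the form $M=N^\sigma$ with $\sigma>0$ fixed. Terms $o(1)$ may depend on all fixed parameters, but implied constants do not depend on $\sigma$ or on the sieve parameters $W,w$ unless we say so. Our functions will be bounded by $N^{o(1)}$ on $[N/2,3N]$ and our shifts by $O(N^{1/2})$. Translating $x$ by such a shift therefore costs $o(1)$, and we do this without comment.

\section{Main results}

Fix a Hardy field\footnote{A field of germs at $+\infty$ of real functions that is closed under differentiation. The logarithmico-exponential functions form one.} $\CH$ that contains $\R$ and all the powers $t^c$.

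\begin{definition*}
A function $u\in\CH$ is \emph{regular of degree} $d\in\N$ if $t^{d-1+\eps}\ll|u(t)|\ll t^d$ for some $\eps>0$. It is \emph{fractional} if $u-P$ is regular for every $P\in\R[t]$.

A family $a_1,\ldots,a_\ell\in\CH$ is \emph{fractional} if all its non-trivial real linear combinations are fractional. It is \emph{strongly independent} if each such combination is either fractional, or a polynomial with an irrational non-constant coefficient.
\end{definition*}

For polynomials the last notion is that of \cite{KK}.

\subsection*{Example}
Suppose that no two of $a_1,\ldots,a_\ell$ have a finite non-zero limiting ratio, and that $t^{d_j-1+\eps}\ll|a_j(t)|=o(t^{d_j})$ with $d_j\in\N$. Then the family is fractional. These are the families considered in \cite{F2}; they include distinct positive non-integer powers and $\{t^{\sqrt2},\,t^{\sqrt2}\log t,\,t^3/\log t\}$. The family $\{\sqrt2t^2+t,\ \sqrt2t^4+t^3,\ t^\pi\}$ is strongly independent but not fractional.

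\medskip

Throughout the paper we fix $\ba=(a_1,\ldots,a_\ell)$ and distinct pairs $(p_i,\bv_i)$, $0\le i\le k$, where $k,\ell\ge1$, $\bv_i\in\Z^\ell$, $p_i\in\Z[t]$ and $p_i(0)=0$. We assume one of the following.
\begin{itemize}
\item[(A)] The family $\ba$ is fractional.
\item[(B)] The family $\ba$ is strongly independent, and all the $p_i$ are zero.
\end{itemize}
In both cases the differences of the functions $p_i+\bv_i\cdot\ba$ are regular. We also fix $D\in\N$ with $a_j(t),p_i(t)=O(t^{D-1})$, and a number $0<\sigma_0\le 1/(4D+8)$.

\begin{theorem}\label{T:main}
Let $\delta>0$ and let $U\subseteq(0,1)^\ell$ be open and non-empty. There is $c>0$ such that the following holds for all large $N$. If $E\subseteq\P$ and $|E\cap(N,2N]|\ge\delta N/\log N$, then for some $M\in[N^c,N^{\sigma_0}]$ at least $cNM/(\log N)^{k+1}$ pairs $(m,n)\in(N,2N]\times I_M$ satisfy $\{\ba(n)\}\in U$ and
\[
m+p_i(n)+\bv_i\cdot[\ba(n)]\in E\qquad(0\le i\le k).
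\]
\end{theorem}

The $k+1$ primes are distinct, since regular functions tend to infinity in absolute value. A set of positive upper relative density in $\P$ satisfies the hypothesis, for some $\delta>0$, for infinitely many $N$.

\begin{corollary}\label{C:powers}
Let $E\subseteq\P$ have positive upper relative density. Let $u_1,\ldots,u_k$ be finite sums of terms $\alpha t^c$ with $\alpha\in\N$ and real $c>0$. Then $E$ contains
\[
m,\quad m+[u_1(n)],\quad\ldots,\quad m+[u_k(n)]
\]
for some pairs $(m,n)$ with $n$ arbitrarily large. If we allow $\alpha\in\Z$, the same holds with the nearest integer in place of the integer part. Moreover, $E$ contains both patterns in \eqref{E:problem}.
\end{corollary}

\begin{proof}
Let $\ba$ consist of the non-integer powers that occur (or of $t^{1/2}$ if there are none), and write $u_i=p_i+\bv_i\cdot\ba$. Discard repetitions and add the pair $(0,0)$. Apply Theorem~\ref{T:main} with $U=(0,\rho)^\ell$. For small $\rho$ the rounded value of $u_i(n)$ is $p_i(n)+\bv_i\cdot[\ba(n)]$. In particular $[2n^c]=2[n^c]$ for these $n$, so the first pattern in \eqref{E:problem} is included.
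\end{proof}

\begin{remark*}
The change of rounding is needed. If $n^c\notin\Z$, then $m$, $m+[n^c]$ and $m+[-n^c]$ cannot all be odd.
\end{remark*}

\subsection{The expected number of configurations}
When each function occurs once, the constant can be taken to be the one predicted for a random subset of the primes.

\begin{theorem}\label{T:sharp}
Let $a_1,\ldots,a_\ell$ be strongly independent and $\delta,\eps>0$. There is $c>0$ such that the following holds for all large $N$. If $E\subseteq\P$ and $|E\cap(N,2N]|\ge\delta N/\log N$, then for some $M\in[N^c,N^{\sigma_0}]$ at least
\[
(\delta^{\ell+1}-\eps)\,\frac{NM}{(\log N)^{\ell+1}}
\]
pairs $(m,n)\in(N,2N]\times I_M$ satisfy $m,m+[a_1(n)],\ldots,m+[a_\ell(n)]\in E$.
\end{theorem}

\subsection{Invariance under translations}
Fix a continuous function $\Psi\colon\T^\ell\to[0,1]$ supported in $(0,1)^\ell$. For $\br\in\R^\ell$ put
\[
S_{M,\br}(f_0,\ldots,f_k)=\E_{n\in I_M}\Psi(\ba(n)+\br)\,\E_x\prod_{i=0}^kf_i\big(x+p_i(n)+\bv_i\cdot[\ba(n)+\br]\big),
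\]
and let $\Omega_M(f_0,\ldots,f_k)$ be the supremum of $|S_{M,\br}-S_{M,0}|$ over $|\br|\le2M^{D+1}$. Both theorems above will follow from the next one.

\begin{theorem}\label{T:inv}
For every $\eps>0$ there is a finite set $\Sigma\subset(0,\sigma_0]$ with the following property. If $N$ is large and $|f_i|\le\Lambda'$, then $\Omega_M(f_0,\ldots,f_k)\le\eps$ for some $M=N^\sigma$ with $\sigma\in\Sigma$.
\end{theorem}

The scale depends on the functions, so we obtain no asymptotic formula at a prescribed scale. Our hypotheses also exclude functions such as $t\log t$ and $\sqrt2t^2$. In particular, we do not prove Conjecture~B of \cite{FW} in full.

\section{Background Material}

\subsection{Hardy fields}\label{SS:hardy}
For non-zero $u\in\CH$ let $\ord u=\lim_{t\to\infty}\log|u(t)|/\log t$. If this is finite, L'H\^opital's rule gives $tu'/u\to\ord u$. If in addition $|u|\to\infty$, then $\ord u'=\ord u-1$, because $u'/u$ is not integrable at infinity. Also, $u=O(t^d)$ with $d\ge0$ implies $u'=O(t^{d-1})$. Two functions have \emph{different growth} if their ratio tends to $0$ or $\pm\infty$. Every finite dimensional subspace of $\CH$ has a basis whose members have pairwise different growth.

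Put $b_j(t)=t^j$ for $1\le j\le D$. Choose $b_{D+1},\ldots,b_{D'}$ in the span of $\ba$ so that their $D$-th derivatives have pairwise different growth and form a basis of the span of the $a_j^{(D)}$. Each linear combination of the $a_j$ and $p_i$ is then a constant plus a unique combination of $b_1,\ldots,b_{D'}$.

For $j>D$ put $e_j=D+\ord b_j^{(D)}$. We have $0<e_j\le D-1$. Indeed, if $e_j\le0$, integrating $D$ times would show that $b_j$ is within $t^{o(1)}$ of a polynomial, although $b_j$ is fractional. For $i\ge D$ it follows that $b_j^{(i)}$ is asymptotic to a non-zero multiple of $t^{D-i}b_j^{(D)}$. Thus, for fixed $i\ge D$, the functions $b_j^{(i)}$ with $j>D$ have orders $e_j-i$ and pairwise different growth. Let $e_0$ be the minimum of $1$ and the $e_j$.

\begin{lemma}\label{L:wronskian}
Let $D_1\ge D$. As $t\to\infty$, uniformly in the real numbers $y_j$,
\[
\max_{D_1\le i<D_1+D'}t^i\Big|\sum_{j>D}y_jb_j^{(i)}(t)\Big|\ge t^{e_0-o(1)}\max_{j>D}|y_j|.
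\]
\end{lemma}

\begin{proof}
If $u_1,\ldots,u_r$ have finite orders and pairwise different growth, their Wronskian $\mathcal W$ has order $\sum_j\ord u_j-\binom r2$. To see this, let $u_1$ be the smallest and use induction in the identity
\[
\mathcal W(u_1,\ldots,u_r)=u_1^r\,\mathcal W\big((u_2/u_1)',\ldots,(u_r/u_1)'\big).
\]
The new functions have pairwise different growth, and their orders are $\ord u_j-\ord u_1-1$.

Apply this to the functions $u_j=b_{D+j}^{(D_1)}$. The matrix $(t^iu_j^{(i)}/u_j)$, with $0\le i<r$, has bounded entries and determinant of absolute value $t^{o(1)}$. Its inverse therefore has norm at most $t^{o(1)}$. Since $t^{D_1}|u_j|\ge t^{e_0-o(1)}$, the lemma follows.
\end{proof}

\subsection{Nilmanifolds}
A \emph{nilmanifold} is a quotient $X=G/\Gamma$, where $G$ is a connected and simply connected nilpotent Lie group and $\Gamma$ is a lattice. We fix a smooth metric on $X$ and integrate against its Haar probability measure. A sequence $g$ in $G$ is \emph{polynomial of degree at most $d$} if $\log g$ is. Products of such sequences are polynomial of bounded degree. A \emph{horizontal character} is a non-trivial continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subseteq\Z$. Together with $0$ these form a lattice, on which we fix a norm.

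We use the following quantitative form of Leibman's theorem \cite{L}.

\begin{theorem}[Green and Tao, {\cite[Theorem~2.9]{GT3}}]\label{T:GT}
Given $X$ and $d$, there is $C$ with the following property. Let $0<\delta<1/2$, let $g$ be polynomial of degree at most $d$, and suppose that
\[
\Big|\E_{1\le m\le L}\Phi(g(m)\Gamma)-\int\Phi\Big|>\delta\|\Phi\|_{\rm Lip}
\]
for some Lipschitz function $\Phi$. Then there is a horizontal character $\eta$ of norm at most $\delta^{-C}$ such that, for every $i\ge1$, the coefficient of $m^i$ in $\eta(g(m))$ lies within $\delta^{-C}L^{-i}$ of an integer.
\end{theorem}

(The statement in \cite{GT3} uses binomial coefficients. Multiplying $\eta$ by $d!$ gives this one.)

A \emph{box function} of $\bt=(t_1,\ldots,t_s)$ is a product $B=B_1\cdots B_s$, where $|B_j|\le1$ and $B_j$ does not depend on $t_j$. Applying the Cauchy--Schwarz inequality $s$ times gives
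\begin{equation}\label{E:box}
|\E_{\bt}F(\bt)B(\bt)|^{2^s}\le\E_{\bt^0,\bt^1}\prod_{\omega\in\{0,1\}^s}F(t_1^{\omega_1},\ldots,t_s^{\omega_s}).
\end{equation}
For $s\ge2$, embedding $[1,sH]$ in a cyclic group and absorbing the cutoffs into $B$, we obtain the Gowers norm bound
\begin{equation}\label{E:gowers}
|\E_{\bt\in[1,H]^s}f(t_1+\cdots+t_s)B(\bt)|\ll_s\|f\|_{U^s[1,sH]}.
\end{equation}

\begin{theorem}[Green, Tao and Ziegler, \cite{GTZ}]\label{T:GTZ}
Let $s\ge2$ and $\delta>0$. There are $\delta'>0$, a nilmanifold $Y$, an element $\xi$ of its Lie algebra and a finite set $\CF$ of continuous functions $Y\to[-1,1]$ with the following property. If $|f|\le1$ and $\|f\|_{U^s[1,H]}\ge\delta$, then for some $F\in\CF$ and $y\in Y$,
\[
\E_{1\le n\le H}f(n)F(\exp(n\xi)y)\ge\delta'.
\]
\end{theorem}

The usual statement gives correlation with $F(a^ng\Gamma)$, where $G/\Gamma$ comes from a finite list and $F$ has bounded Lipschitz norm, but $a\in G$ is arbitrary. By Arzel\`a--Ascoli we may take $F$ from a finite list too. To fix the generator we use the lifting construction of \cite[Appendix~C]{GTZ}. Let $P$ be the group of polynomial maps $\R\to G$ adapted to the lower central series, and let $P_\Z$ consist of those sending $\Z$ into $\Gamma$. With $\R$ acting by shifts, $Y=(P\rtimes\R)/(P_\Z\rtimes\Z)$ is a nilmanifold. The unit shift preserves its closed subset $P/P_\Z$. Extend the function $p\mapsto F(p(0)\Gamma)$ continuously from this subset to $Y$. Along the orbit of $p(t)=a^tg$ under the unit shift, it takes the values $F(a^ng\Gamma)$. Finally, take the product of the finitely many spaces $Y$.

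\subsection{Combinatorial tools}
The first lemma contains the PET induction in the form we need. Consider finitely many points in a space with a pseudo-ultrametric taking non-negative integer values. A \emph{move} selects one of the points as \emph{pivot} and deletes the points at distance $0$ from it. Then, for each remaining point $\alpha$, it adds a new point that is strictly closer to $\alpha$ than the pivot is.

\begin{lemma}\label{L:PET}
Suppose that all the points lie within distance $d\ge1$ of an element $*$ of the space. Whichever new points are added, one can select pivots at distance exactly $d$ from $*$ so that eventually all the points lie within distance $d-1$ of $*$. The number of moves is bounded in terms of $d$ and the initial number of points.
\end{lemma}

\begin{proof}
Let the pivot lie in a ball $B$ of radius $e$. A point outside $B$ produces a point outside $B$. If $e\ge1$, a point inside $B$ produces a point in the same ball of radius $e-1$. Hence an empty ball of radius $e-1$ inside $B$ stays empty.

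It follows by induction on $e$ that $B$ can be emptied by boundedly many moves with pivots in $B$. For $e=0$ one move suffices, and for $e\ge1$ we empty the occupied balls of radius $e-1$ in turn. Now empty, in turn, the occupied balls of radius $d-1$ that do not contain $*$.
\end{proof}

We also use the usual energy decrement. Let $|f|\le1$, and start with $f'=0$. Given $|\varphi|\le1$ with $\E_x(f-f')\varphi\ge\delta$, an \emph{update} replaces $f'$ by
\begin{equation}\label{E:update}
\max\big(-1,\min(1,f'+\delta\varphi)\big).
\end{equation}
This lowers $\E_x(f-f')^2$ by at least $\delta^2$, so there can be at most $\delta^{-2}$ updates.

The last tool is a uniform version of the Bergelson--Leibman theorem; compare \cite{TZ1}.

\begin{lemma}\label{L:BL}
Let $P_0,\ldots,P_k\in\Z[t]$ vanish at $0$ and have degree at most $d$, and let $\delta>0$. There is $c>0$ such that for every fixed $W\in\N$, if $L\to\infty$, $L^d=o(N)$, $0\le g\le1$ and $\E_xg\ge\delta$, then
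\[
\E_{1\le n\le L}\E_x\prod_ig\big(x+P_i(Wn)/W\big)\ge c-o(1).
\]
\end{lemma}

\begin{proof}
Write $P_i(t)=\sum_jP_{ij}t^j$. By \cite{BL} there is $n_0$ such that each subset of $[1,n_0]^d$ of density at least $\delta/4$ contains a point $\mathbf z$ and all the points $\mathbf z+(P_{i1}n,\ldots,P_{id}n^d)$, for some $1\le n\le n_0$. Fix $r\le L/n_0$. For a proportion at least $\delta/4-o(1)$ of the $x$, this applies to the set of $\mathbf z$ with $g(x+\sum_jz_jW^{j-1}r^j)\ge\delta/2$. Hence
\[
\sum_{n\le n_0}\E_x\prod_ig\big(x+P_i(Wrn)/W\big)\ge(\delta/2)^{k+1}(\delta/4)n_0^{-d}-o(1).
\]
Average over $r$, noting that an integer has at most $n_0$ representations as $rn$.
\end{proof}

\subsection{The sieve majorant}
Let $K$ be an integer exceeding the number of factors in every product of majorants below. We shall see that this number depends only on the fixed pattern. Let $w_0\ge1$, $W=\prod_{p\le w_0}p$, and $0\le b<W$ with $(b,W)=1$. The choice $W=1$ is allowed. Fix a smooth function $\chi$ supported in $[-1,1]$ with $\chi(0)=1$, and put $c_\chi=\int_0^\infty\chi'(t)^2dt$ and $R=N^{1/(10K)}$. With $\mu$ the M\"obius function and $\phi$ Euler's function, define
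\[
\nu(x)=\frac{\phi(W)\log R}{Wc_\chi}\Big(\sum_{d\mid Wx+b}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big)\Big)^2,
\qquad
\lambda_w(x)=\prod_{w_0<p\le w}\frac{p}{p-1}\mathbf 1_{p\nmid Wx+b}.
\]
Here $w\ge2$, and $\lambda_w\ll\log w$. On $[N/2,3N]$ we have $\nu\le N^{o(1)}$ and
\begin{equation}\label{E:major}
\frac{\phi(W)}W\Lambda'(Wx+b)\le C_K\nu(x).
\end{equation}
For distinct integers $h_1,\ldots,h_J$ put $\Delta=\prod_{i<j}(h_i-h_j)$, $w'=\max(w,w_0)$ and
\[
\CE_w(\bh)=\prod_{p>w'}\big(1+Cp^{-2}+Cp^{-1}\mathbf 1_{p\mid\Delta}\big)-1,
\]
where $C$ is large in terms of $K$. The next lemma is the Goldston--Y\i ld\i r\i m computation, as in \cite[Appendix~D]{GT2}. We include the proof because we need this uniformity in the shifts.

\begin{lemma}\label{L:sieve}
Let $J\le K$, and let each $\nu_j$ be $\nu$ or $\lambda_w$. Uniformly in distinct $h_j$ with $|h_j|\le N/2$,
\[
\Big|\E_x\prod_{j=1}^J\nu_j(x+h_j)-\mathfrak S\Big|\le\mathfrak S\,\CE_w(\bh)+o(1),
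\]
where $\mathfrak S$ is the mean of the periodic function $\prod_j\lambda_w(x+h_j)$.
\end{lemma}

\begin{proof}
In this proof implied constants may depend on $W$ and $w$. Let $I=\{j:\nu_j=\nu\}$. Expanding the squares gives at most $R^{2K}$ terms, each of period $O(R^{2K})$. We may therefore replace $\E_x$ by the mean over a period.

Write $e^t\chi(t)=\int\psi(\xi)e^{-i\xi t}d\xi$, with $\psi$ rapidly decreasing. Then $\chi(\log d/\log R)=\int d^{-z}\psi(\xi)d\xi$, where $z=(1+i\xi)/\log R$. By the Chinese remainder theorem the mean equals
\[
\Big(\frac{\phi(W)\log R}{Wc_\chi}\Big)^{|I|}\int\prod_pE_p\ \prod_{j\in I}\psi(\xi_j)\psi(\xi_j')\,d\xi_j\,d\xi_j'.
\]
Here $E_p$ is the average over $x$ modulo $p$ of
\[
\prod_{j\in I}\big(1-p^{-z_j}\mathbf 1_{p\mid W(x+h_j)+b}\big)\big(1-p^{-z_j'}\mathbf 1_{p\mid W(x+h_j)+b}\big),
\]
multiplied, if $w_0<p\le w$, by the $p$-factors of the functions $\lambda_w(x+h_j)$ with $j\notin I$. Since $\prod_p|E_p|\ll(\log R)^{O(1)}$, we may restrict to $|\xi_j|,|\xi_j'|\le(\log R)^{1/2}$. Put
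\[
E_p'=\prod_{j\in I}\frac{(1-p^{-1-z_j})(1-p^{-1-z_j'})}{1-p^{-1-z_j-z_j'}},
\]
and let $\beta_p$ be the value of $E_p/E_p'$ when all $z_j,z_j'$ are zero.

We always have $E_p/E_p'=1+O(1/p)$, and the error is $O(p^{-2})$ when $p>w'$ and $p\nmid\Delta$. Moreover $E_p/E_p'-\beta_p\ll(\log R)^{-1/2}(\log p)/p$. Use the last estimate for $p\le(\log N)^2$. The larger primes contribute a factor $1+O(1/\log N)$, because $\Delta$ has $O(\log N)$ prime factors. Thus
\[
\prod_pE_p/E_p'=\prod_p\beta_p+O((\log N)^{-1/3}),\qquad\prod_p\beta_p\ll(\log\log N)^{O(1)}.
\]
The pole of the zeta function gives $\prod_pE_p'=(1+O((\log R)^{-1/2}))\prod_{j\in I}z_jz_j'/(z_j+z_j')$. Also
\[
\iint\frac{(1+i\xi)(1+i\xi')}{2+i(\xi+\xi')}\psi(\xi)\psi(\xi')\,d\xi\,d\xi'=c_\chi.
\]
So the mean is $(\phi(W)/W)^{|I|}\prod_p\beta_p+o(1)$. The primes $p\le w_0$ cancel the first factor, and those with $w_0<p\le w$ give $\mathfrak S$. For $p>w'$ we have $\beta_p=(1-1/p)^{-|I|}(1-n_p/p)$, where $n_p$ is the number of residue classes occupied by the $h_j$ with $j\in I$. The product of these factors is within $\CE_w(\bh)$ of $1$.
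\end{proof}

Call a random tuple $\bh$ \emph{spread} if there are fixed $c,\sigma'>0$ such that, for $i\ne j$,
\[
\Pr(q\mid h_i-h_j)\ll q^{-c}\qquad\text{whenever }q\le N^{\sigma'}\text{ and }(q,W)=1.
\]

\begin{corollary}\label{C:spread}
Let $\bh$ be spread, and let each $\nu_j$ be one of $1,\nu,\lambda_w,\nu-\lambda_w$. Then
\[
\E_{\bh}\Big|\E_x\prod_j\nu_j(x+h_j)\Big|
\]
is $O((\log w)^K)+o(1)$. If some $\nu_j$ is $\nu-\lambda_w$, it is $O(w^{-c/3})+o(1)$. The implied constants do not depend on $\sigma'$.
\end{corollary}

\begin{proof}
Two shifts coincide with probability at most a negative power of $N$, so this event is negligible. For distinct shifts,
\[
1+\CE_w(\bh)\le(1+O(1/w'))\max_{i<j}\prod_{p>w',\ p\mid h_i-h_j}(1+C'/p).
\]
Expand the product as a sum over squarefree divisors $q$ of $h_i-h_j$. The terms with $q>N^{\sigma'}$ contribute $o(1)$, by the divisor bound. The other terms with $q>1$ have total mean $O(\sum_{q>w'}q^{-1-c/2})$. Hence
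\begin{equation}\label{E:meanerror}
\E_{\bh}\CE_w(\bh)\ll(w')^{-c/2}+o(1).
\end{equation}
Now apply Lemma~\ref{L:sieve}, with $\mathfrak S\ll(\log w)^K$. The main terms cancel if there is a factor $\nu-\lambda_w$.
\end{proof}

Taking $w=2$ shows that products of $\nu+1$ along a spread tuple have bounded mean.

\section{Equidistribution Results}

\subsection{Orbits on nilmanifolds}
The following theorem is our finite substitute for the equidistribution theorems of \cite{F1,KK}. We write $\bt\cdot\bxi=\sum_jt_j\xi_j$.

\begin{theorem}\label{T:equi}
Let $X=G/\Gamma$ be a nilmanifold, $\CF\subset C(X)$ a compact set and $\Xi$ a bounded subset of the Lie algebra of $G$. Let $d,q\in\N$ and $\eps>0$. There are $J_0,M_0$ with the following property.

Let $\Phi\in\CF$ and $\xi_1,\ldots,\xi_\ell\in\Xi$. Let $g$ be polynomial of degree at most $d$, and constant in case {\rm(B)}. Call $M\ge M_0$ \emph{bad} if, for some residue $n_1$ and some $|\br|\le2M^{D+1}$, the average
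\[
\E_{n\in I_M,\ n\equiv n_1\ (\mathrm{mod}\ q)}\Phi\big(\exp((\ba(n)+\br)\cdot\bxi)\,g(n)\Gamma\big)
\]
differs by more than $\eps$ from its value at $\br=0$. Then a sequence of bad numbers, each at least the square of the preceding one, has at most $J_0$ terms.
\end{theorem}

\begin{proof}
We use induction on $\dim G$, the case of a point being trivial. Write $g(0)=g_0\gamma_0$ with $g_0$ in a fixed compact set and $\gamma_0\in\Gamma$. Replace $g$ by $g_0^{-1}g\gamma_0^{-1}$, conjugate the $\xi_j$ by $g_0^{-1}$, and replace $\Phi$ by $\Phi(g_0\,\cdot)$. After enlarging $\CF$, $\Xi$ and $d$, we may thus assume that $g(0)$ is the identity and that $d\ge D$.

The group law is polynomial in exponential coordinates. Hence there is $C_0$ such that, for $|\bt|\le3M^{D+1}$, the value $\Phi(\exp(\bt\cdot\bxi)g(n)\Gamma)$ changes uniformly by $o(1)$ under either of two operations: changing $\bt$ or $\bxi$ by $O(M^{-C_0})$, or multiplying $g(n)$ on the left by an element within $O(M^{-C_0})$ of the identity.

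\smallskip
\emph{Step 1: short progressions.}
Put $\kappa=e_0/4$, $\tau=\kappa/(d+1+D')$ and $L=[M^{1-\tau}]$. Up to a negligible remainder, split the range of $n$ into progressions $n_0+qm$, $1\le m\le L$. On each of them replace $\ba$ by a Taylor polynomial of fixed degree, larger than $d+D'$ and so large that the error is $O(M^{-C_0})$. We obtain polynomial sequences in $G$ of bounded degree.

If all their averages are within $\eps/3$ of $\int\Phi$, for all $\br$, then $M$ is not bad. Otherwise, approximate $\Phi$ by a Lipschitz function and apply Theorem~\ref{T:GT}. It gives a horizontal character $\eta$, from a finite set determined by the fixed data, with the following property. Put $\bal=(\eta(\exp\xi_j))_j$ and write
\[
\bal\cdot\ba(t)+\eta(g(t))=\text{constant}+\sum_{i=1}^d\beta_it^i+\sum_{j>D}y_jb_j(t).
\]
For some $n_0$, the $i$-th Taylor coefficient in $m$ of this function at $t=n_0+qm$ is within $O(L^{-i})$ of an integer, for $1\le i\le d+D'$.

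\smallskip
\emph{Step 2: the character is almost trivial.}
Let $C_1=C_0+2d+1$. The numbers $|y_j|$ and $\|q^d\beta_i\|$ depend on $\eta$ but not on $M$. Each of them lies in $(M^{-C_1},M^{-\kappa})$ for only boundedly many terms of our sequence. Discard these terms, for every $\eta$ in the finite set.

Suppose that some $|y_j|\ge M^{-\kappa}$. Lemma~\ref{L:wronskian}, with $D_1=d+1$, gives an index $d<i\le d+D'$ for which the $i$-th Taylor coefficient has absolute value at least $M^{e_0/2-o(1)}L^{-i}$. This coefficient is also $o(1)$, as $i>D$. That contradicts Step~1. Hence all $|y_j|\le M^{-C_1}$.

Suppose next that $i$ is the largest index with $\|q^d\beta_i\|\ge M^{-\kappa}$. Multiply the coefficient of $m^i$ by $q^{d-i}$. Modulo $1$ the result is $q^d\beta_i+O(M^{-C_1+d})$, so Step~1 gives $\|q^d\beta_i\|\ll1/L$. This is again a contradiction. Hence all $\|q^d\beta_i\|\le M^{-C_1}$.

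We claim that $|\bal|\ll M^{-C_1}$. In case (A) the linear map $\bal\mapsto(y_j)$ is injective, which proves the claim. In case (B) the sequence $g$ is trivial. By strong independence, the linear map $\bal\mapsto((y_j),(q^d\beta_i))$ sends no non-zero vector into $\{0\}\times\Z^d$. As $\bal$ is bounded, its image can be close to only finitely many points of $\{0\}\times\Z^d$, and each non-zero one has positive distance from the range of the map. So for large $M$ the image of $\bal$ is $O(M^{-C_1})$, and the claim follows by injectivity.

In both cases we conclude that the coefficients of $\eta\circ g$ are within $O(M^{-C_1})$ of multiples of $q^{-d}$.

\smallskip
\emph{Step 3: lowering the dimension.}
The following construction depends on $\eta$ but not on $M$. Choose $\zeta$ with $\exp\zeta\in\Gamma$ and $e=\eta(\exp\zeta)\ne0$. Write $\eta\circ g=\pi_1+\pi_2$, where $\pi_2$ is obtained by rounding each coefficient to a nearest multiple of $q^{-d}$. Put
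\[
\xi_j'=\xi_j-\alpha_j\zeta/e,\qquad
g'(n)=\exp(-\pi_1(n)\zeta/e)\,g(n)\exp(-\pi_2(n)\zeta/e).
\]
Then $\exp(\bt\cdot\bxi')$ and $g'(n)$ lie in $G'=\ker\eta$, and $g'$ is trivial in case (B). By Step~2, at the scale $M$ our averages differ by $o(1)$ from those of
\[
\Phi\big(\exp((\ba(n)+\br)\cdot\bxi')\,g'(n)\gamma(n)\Gamma\big),\qquad\gamma(n)=\exp(\{\pi_2(n)/e\}\zeta).
\]
On each residue class modulo $|e|q^d$, the element $\gamma(n)$ is a constant $\gamma$ from a fixed finite set, and a power of $\gamma$ lies in $\Gamma$. The orbit then lies in the nilmanifold $G'/(G'\cap\gamma\Gamma\gamma^{-1})$, which has smaller dimension. Apply the induction hypothesis with $\eps/2$ and the modulus $|e|q^d$, for each $\eta$ and $\gamma$. This excludes boundedly many further terms, and no remaining term is bad.
\end{proof}

\subsection{Polynomial shifts in residue classes}\label{SS:blocks}
To use Corollary~\ref{C:spread} we must show that certain shifts are spread. Put $d_j=j$ for $j\le D$. Fix $0<\tau<1/2$ so that, for $j>D$, the number $e_j/\tau$ is not an integer and $d_j=[e_j/\tau]>D$. A \emph{block} at scale $M$ consists of a length $L$ and polynomials $P_j(m)$ of degree $d_j$, of one of two kinds.
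\begin{itemize}
\item \emph{First kind.} Here $W=1$ and $L=[M^{1-\tau}]$. For $j\le D'$, the polynomial $P_j$ is the Taylor polynomial of $b_j$ at a point $n_0\in[M/\log M-1,M]$.
\item \emph{Second kind.} Here $L\sim M/W$, only the indices $j\le D$ are used, and $P_j(m)=W^{j-1}(n_0+m)^j$ with $0\le n_0\le M/W$.
\end{itemize}
For the first kind, $b_j(n_0+m)=P_j(m)+O(1)$ when $1\le m\le L$, since $e_j<\tau(d_j+1)$. Let $\theta_j$ be the leading coefficient of $P_j$. There is $0<c_1\le 1$ such that every fixed non-trivial combination $\theta$ of the $\theta_j$ with a common degree $d_j=d$ satisfies
\begin{equation}\label{E:theta}
L^{-d+c_1}\ll|\theta|\ll1\qquad\text{(first kind)}.
\end{equation}
For $d\le D$ this is clear. For $d>D$ it holds because the $b_j^{(d)}$ have different growth and $e_j>\tau d$.

Take up to four blocks of the same kind, indexed by $\iota$, possibly at different scales. Attach to each block independent uniform integer variables $m_\iota\in[1,L_\iota]$ and $h_{\iota,1},h_{\iota,2},\ldots\in[1,L_\iota^{1-\kappa}]$, where $\kappa=c_1/(4\max_jd_j+4)$. A \emph{formal position} $\sQ$ is an array of homogeneous polynomials $\sQ_{\iota,j}$ of degree $d_j$ in the variables of block $\iota$. Their coefficients are real for the first kind and integral for the second.

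Write $P_{\iota,j}(m)=\pi_{\iota,j}(\partial/\partial m)m^{d_j}$, where $\pi_{\iota,j}$ is a polynomial with constant term $\theta_{\iota,j}$. The \emph{value} of $\sQ$ is
\[
\widehat\sQ=\sum_{\iota,j}\pi_{\iota,j}(\partial/\partial m_\iota)\,\sQ_{\iota,j}.
\]
Taking values is linear and commutes with the substitutions $m_\iota\mapsto m_\iota+h_{\iota,i}$. The purpose of formal positions is that they do not depend on $N$, on $W$ or on the blocks.

\begin{lemma}\label{L:spread}
There is $c>0$, depending only on the degrees, such that for every non-zero formal position $\sQ$, every $C$ and every real $y$,
\[
\Pr\big(\operatorname{dist}(\widehat\sQ+y,q\Z)\le C\big)\ll_{\sQ,C}q^{-c}
\]
whenever $N$ is large, $(q,W)=1$ and $q\le\min_\iota L_\iota^\kappa$.
\end{lemma}

\begin{proof}
We may assume that $q$ is large. Choose a block in which $\sQ$ is non-zero, and drop its index. Let $d$ be the largest $d_j$ with $\sQ_j\ne0$. Choose an integer point $\mathbf e$ at which some $\sQ_j$ of degree $d$ is non-zero. Translate the variables of this block by $t\mathbf e$, with $1\le t\le L^{1-2\kappa}$. This changes their distribution by $O(L^{-\kappa})$ in total variation. As a polynomial in $t$, the value has degree $d$ and leading coefficient $\theta=\sum_{d_j=d}\theta_j\sQ_j(\mathbf e)$.

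Apply Theorem~\ref{T:GT} on $\T$ to $(\widehat\sQ+y)/q$, with $\delta=q^{-2c}$ and a bump function of width comparable to $q^{-c}$. For small $c$, either the required bound holds for the average over $t$, or
\[
\|k'\theta/q\|\le q^{1/2}L^{-d(1-2\kappa)}\quad\text{for some integer }1\le k'\le q^{1/2}.
\]
For the first kind, \eqref{E:theta} gives $\|k'\theta/q\|\gg L^{-d+c_1}/q$. For the second, $\theta$ is $W^{d-1}$ times a fixed non-zero integer, so $\|k'\theta/q\|\ge1/q$. Both bounds exclude the second alternative, by the choice of $\kappa$.
\end{proof}

Consequently, integer shifts $\widehat\sQ_\alpha+y_\alpha+O(1)$ are spread whenever the $\sQ_\alpha$ are distinct and the $y_\alpha$ are constants.

\section{Proof of main results}

We first prove the invariance for bounded functions and then transfer it to the primes. After that we bound the averaged count from below.

\subsection{Bounded functions}
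The next proposition plays the part of the statement that the nilfactor is characteristic. Let $u_0,\ldots,u_k\in\CH$ be $O(t^{D-1})$ and have regular differences. Let $z_i(n)=u_i(n)+y_i+O(1)$ be integer sequences, with arbitrary constants $y_i=O(N^{1/2})$ and a fixed bound for the errors. We consider the inequality
\begin{equation}\label{E:large}
\E_{n}\Big|\E_x\prod_{i=0}^kf_i(x+z_i(n))\Big|\ge\eps,\qquad|f_i|\le1.
\end{equation}

\begin{proposition}\label{P:vN}
There is $s\ge2$, depending only on $k$ and $D$, such that \eqref{E:large} implies, for each $i$ and large $N$, the existence of box functions $B_x$ with
\begin{equation}\label{E:cut}
\E_x\E_{\bt\in[1,H]^s}f_i\big(x+q(t_1+\cdots+t_s)\big)B_x(\bt)\ge\delta_1,
\end{equation}
in each of the following situations.
\begin{enumerate}
\item[(i)] The variable $n$ ranges over $I_M$. Then $q=1$ and $H=[M^{\kappa_1}]$, where $\delta_1>0$ and $0<\kappa_1<1$ depend on $\eps$, the $u_i$ and the error bound.
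\item[(ii)] We have $z_i(n)=\sum_j\gamma_{ij}W^{j-1}n^j+y_i$, with fixed distinct integer vectors $(\gamma_{ij})_j$, and $Wn$ ranges over the multiples of $W$ in $I_M$. Then $H=[M^{1/2}]$, and $q$ is any fixed multiple of an integer $q_\eps\ll_\eps W^{O_\eps(1)}$. The constant $\delta_1>0$ depends on $\eps$ but not on $W$ or $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Denote the chosen index by $*$. Translating $x$, we may assume that $z_*=u_*=0$. Let the distance between two functions be the least integer $e\ge0$ such that their difference is $O(t^e)$. We shall modify the family while keeping every $u_\alpha$ with $\alpha\ne*$ regular.

Suppose that the largest degree is $d\ge2$, and take a pivot $u_\circ$ of degree $d$. Translate $x$ by $-z_\circ(n)$. For the indices $\alpha$ at distance $0$ from the pivot, $z_\alpha-z_\circ$ takes boundedly many values. Restrict to a set of $n$ on which these values are constant. The corresponding factors then depend on $x$ alone, and van der Corput's inequality removes them. We obtain \eqref{E:large}, with a smaller $\eps$, for the sequences
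\[
z_\alpha(n)\qquad\text{and}\qquad z_\alpha(n+h)-z_\circ(n+h)+z_\circ(n),
\]
where $\alpha$ runs over the indices at positive distance from the pivot. The integer $h\ge1$ is bounded in terms of $\eps$, and it can be chosen outside any prescribed set of bounded size. Up to a constant and a bounded error, the second sequence is
\[
\widetilde u_\alpha=u_\alpha+\sum_{j=1}^D\frac{h^j}{j!}(u_\alpha-u_\circ)^{(j)}.
\]
Thus we have made a move in the sense of Lemma~\ref{L:PET}.

If $u_\alpha$ has degree $d$, then $\widetilde u_\alpha\sim u_\alpha$. Otherwise $\widetilde u_\alpha=u_\alpha-hu_\circ'+O(t^{d-2})$, and $u_\circ'$ is regular of degree $d-1$. So $\widetilde u_\alpha$ is regular unless $u_\alpha/u_\circ'\to h$, which excludes at most one $h$ for each $\alpha$.

By Lemma~\ref{L:PET}, after a number of moves bounded in terms of $k$ and $D$, all the functions other than $u_*$ are regular of degree $1$. For given $\eps$, only finitely many families can arise.

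\smallskip
(i) For some $0<\eps_0<1$ the remaining functions satisfy $t^{-1+\eps_0}\ll|u_\alpha'|\ll1$ and $u_\alpha''\ll|u_\alpha'|/t$. Put $\kappa_1=\eps_0/4$. Pass to an interval of length $M^{1-\eps_0/3}$ on which \eqref{E:large} still holds with $\eps/2$, and let $\rho_\alpha$ be the value of $u_\alpha'$ at its left endpoint. Make the substitutions
\[
n\mapsto n+\sum_\alpha h_\alpha,\qquad x\mapsto x+t_0-\sum_\alpha[\rho_\alpha h_\alpha],
\]
and average over $1\le t_0\le H$ and $1\le h_\alpha\le H/(5|\rho_\alpha|)$. This costs $o(1)$, since $h_\alpha\ll M^{1-3\eps_0/4}$. On the relevant range,
\[
h_\alpha\sup|u_\alpha'-\rho_\alpha|\ll HM^{-\eps_0/3}\log M=o(1).
\]
Hence the argument of the factor indexed by $\alpha$ is independent of $h_\alpha$, apart from a bounded error depending on $n$ and $\bh$.

Fix $n$ and the values of these errors by the pigeonhole principle. Absorb the resulting restriction on $\bh$, and the sign coming from the absolute value, into a bounded function of $\bh$. This function does not depend on $t_0$. We have shown that $f_*(x+t_0-\sum_\alpha[\rho_\alpha h_\alpha])$ correlates with a box function of $(t_0,\bh)$.

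The variable $t_\alpha=-[\rho_\alpha h_\alpha]$ lies in an interval of length $H$ and takes each value with probability $O(1/H)$, because $|\rho_\alpha|\ll1$. For each value choose a representative $h_\alpha$ at random from its conditional distribution, and fix a choice that preserves the correlation. Absorb the densities of the $t_\alpha$ into the factor that does not depend on $t_0$. After a translation this is \eqref{E:cut}. Further variables like $t_0$ can be added to reach a fixed $s$.

\smallskip
(ii) No rounding errors occur, so the losses in the moves do not depend on $W$. The final sequences are linear. Their slopes $\rho_\alpha$ are non-zero values at $W$ of integer polynomials of degree less than $D$, with coefficients bounded in terms of $\eps$. Let $q_\eps$ be the product of the absolute values of all such non-zero values. Substitute
\[
n\mapsto n-\sum_\alpha(q/\rho_\alpha)t_\alpha,\qquad x\mapsto x+qt_0+q\sum_\alpha t_\alpha.
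\]
The factor indexed by $\alpha$ does not depend on $t_\alpha$, and the sign does not depend on $t_0$. Fixing $n$ gives \eqref{E:cut}.
\end{proof}

\begin{proposition}\label{P:bounded}
For every $\eps>0$ there are $\sigma_1,\ldots,\sigma_J\in(0,\sigma_0]$ such that, with $M_j=N^{\sigma_j}$, for large $N$ and all $|f_i|\le1$,
\[
\E_{1\le j\le J}\,\Omega_{M_j}(f_0,\ldots,f_k)\le\eps.
\]
\end{proposition}

\begin{proof}
Take $\kappa_1$ from Proposition~\ref{P:vN}(i), for $u_i=p_i+\bv_i\cdot\ba$ and the accuracy $\eps/(20(k+1))$. Put $\sigma_1=\sigma_0$, $\sigma_{j+1}=\kappa_1\sigma_j/(2D+4)$ and $H_j=[M_j^{\kappa_1}]$. We choose $J$ at the end.

Start with $f_i'=0$ and go through $j=1,\ldots,J$. Call $j$ \emph{exceptional} if, for the current functions $f_i'$ and some $|\br|\le2M_j^{D+1}$,
\[
|S_{M_j,\br}(f_0,\ldots,f_k)-S_{M_j,\br}(f_0',\ldots,f_k')|>\eps/10.
\]
In that case telescoping shows that some $(f_i-f_i')/2$ satisfies \eqref{E:cut}. By \eqref{E:gowers}, it has large $U^s$ norm on a positive proportion of the intervals in a suitable partition of $\Z$ into intervals of length $sH_j$. Apply Theorem~\ref{T:GTZ} on these intervals, adding the zero function to $\CF$ for the others. We obtain a function $\varphi$ that has the form $F(\exp(x\xi)y)$ on each interval, with $\E_x(f_i-f_i')\varphi\ge\delta_2$. Here $\delta_2>0$, $Y$, $\xi$ and $\CF$ depend only on $\eps$ and the pattern. Update $f_i'$ as in \eqref{E:update} and continue with $j+1$.

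There are at most $T=[(k+1)\delta_2^{-2}]$ exceptional indices. The others form at most $T+1$ runs of consecutive indices, and the $f_i'$ do not change during a run. Fix a run, with largest scale $M$. Every partition used before it has intervals of length at least $M^{2D+4}$. So for all but a proportion $o(1)$ of the $x$, no endpoint of these intervals lies within $M^{D+2}$ of $x$. For such $x$ and $|z|\le M^{D+2}$,
\[
f_i'(x+z)=F_i(\exp(z\xi)y_i).
\]
Here $y_i\in Y^T$, the flow acts diagonally, and $F_i$ belongs to a finite subset of $C(Y^T)$ that does not depend on $J$.

We now pass from integer parts to a flow, as in \cite{F1,KK}. On $(Y^T)^{k+1}\times\T^\ell$ define
\[
\Phi(y_0,\ldots,y_k,\mathbf s)=\Psi(\mathbf s)\prod_iF_i\big(\exp(-(\bv_i\cdot\{\mathbf s\})\xi)y_i\big).
\]
This is continuous, because $\Psi$ vanishes near the discontinuities of $\{\mathbf s\}$. Let $\xi_j=((v_{ij}\xi)_i,\mathbf e_j)$, where $\mathbf e_j$ is the $j$-th unit vector. Let $g(n)=((\exp(p_i(n)\xi)g_i)_i,0)$, where $g_i$ represents $y_i$. The sequence $g$ is polynomial of bounded degree, and it is constant in case (B). For $\bt=\ba(n)+\br$ we have
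\[
\Psi(\bt)\prod_if_i'\big(x+p_i(n)+\bv_i\cdot[\bt]\big)=\Phi\big(\exp(\bt\cdot\bxi)g(n)\Gamma\big).
\]
By Theorem~\ref{T:equi}, with $q=1$ and $\eps/5$, at most $J_0$ scales of the run are bad for this $x$, and $J_0$ does not depend on $J$. Averaging over $x$ and summing over the runs gives
\[
\sum_{j=1}^J\Omega_{M_j}(f_0,\ldots,f_k)\le2T+2(T+1)J_0+(2\eps/5+o(1))J.
\]
It remains to take $J$ large.
\end{proof}

\subsection{Passing to the primes}
Fix distinct vectors $\gamma_0,\ldots,\gamma_k$. A \emph{block operator} is a multilinear form
\[
\E_{1\le m\le L}\,\kappa(m)\,\E_x\prod_{i=0}^kf_i(x+z_i(m)),\qquad
z_i(m)=\sum_j\gamma_{ij}P_j(m)+y_i+O(1)\in\Z,
\]
where $(L,(P_j))$ is a block, $|\kappa(m)|\le1$, $y_i=O(N^{1/2})$, and the errors have a fixed bound. For the second kind the $\gamma_i$ are integer vectors. Let $\CL$ be any average of block operators of one kind, with scales between $N^\sigma$ and $N^{\sigma_0}$.

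\begin{proposition}\label{P:dense}
For every $\eps>0$ there is $\eps'>0$, independent of $\CL$, $\sigma$ and $W$, such that the following holds for large $N$. If $|f_i|\le\nu+1$ and $|\CL(f_0,\ldots,f_k)|\ge\eps$, then any one of the $f_i$ can be replaced by a function bounded by $1$ so that $|\CL|\ge\eps'$.
\end{proposition}

\begin{proof}
Translating $x$, write $\CL=\E_xf_i(x)\CD(x)+o(1)$, where $\CD$ is an average of weighted products of translates of the other functions. The main point is the estimate
\begin{equation}\label{E:strong}
|\E_x(\nu-\lambda_w)(x)\CD(x)^2|\ll w^{-c}+o(1),
\end{equation}
with a fixed $c>0$.

Assume it for the moment. By the Cauchy--Schwarz inequality,
\[
\eps^2\ll\E_x(\nu+1)\CD^2\ll(\log w)\,\E_x\CD^2+w^{-c}+o(1).
\]
Choosing $w$ in terms of $\eps$ gives $\E_x\CD^2\gg_\eps1$. Expanding $\CD^4$ with four independent blocks produces distinct formal positions. So $\E_x\CD^4\ll1$, by Lemma~\ref{L:spread} and Corollary~\ref{C:spread}. H\"older's inequality now gives $\E_x|\CD|\gg_\eps1$, and we replace $f_i$ by the sign of $\CD$.

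To prove \eqref{E:strong}, expand the square and fix the two blocks. Put $\bmm=(m_1,m_2)$ and $\bar\nu=\nu+\lambda_w+1$. We consider more general expressions
\[
A=\E_{\bmm,\bh}\Big|\E_x\prod_\alpha f_\alpha\big(x+z_\alpha(\bmm,\bh)\big)\Big|,\qquad
z_\alpha=\widehat\sQ_\alpha+y_\alpha+O(1)\in\Z.
\]
Each index is either \emph{fixed}, with $f_\alpha$ equal to $\bar\nu$ or $\nu-\lambda_w$, or \emph{free}, with $f_\alpha$ an arbitrary function satisfying $|f_\alpha|\le\bar\nu$. Let the distance between two formal positions be the largest degree in $\bmm$ of an entry of their difference, taken to be $0$ for the zero array. We require two conditions:
\begin{itemize}
\item the $\sQ_\alpha$ are distinct;
\item there is a fixed index $*$ with $f_*=\nu-\lambda_w$, at positive distance from every free index.
\end{itemize}
The expansion of \eqref{E:strong} has this form. There $\sQ_*=0$, and the free indices have entries $(\gamma_{i'j}-\gamma_{ij})m_\iota^{d_j}$ in block $\iota$, for $i'\ne i$ and $\iota=1,2$.

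Take a free index $\circ$ as pivot, and let $I$ be the set of all indices at distance $0$ from it. Translate $x$ by $-z_\circ$. For $\alpha\in I$, the difference $z_\alpha-z_\circ$ is a function of $\bh$ plus a bounded error. Fix the errors by the pigeonhole principle, and absorb this restriction and the sign into a bounded weight. Replace $\bmm$ by $\bmm+\bh'$, where $\bh'$ consists of one new variable for each block. Now apply the Cauchy--Schwarz inequality with the weight $\prod_{\alpha\in I}\bar\nu(x+z_\alpha-z_\circ)$, duplicating $\bh'$ to $\bh',\bh''$. By Lemma~\ref{L:spread} and Corollary~\ref{C:spread}, this weight has mean $O((\log w)^K)$. We obtain
\begin{equation}\label{E:step}
A^2\ll(\log w)^KA'+o(1).
\end{equation}
After translating $x$ back, $A'$ has the following indices. Each old index $\alpha$ has a first copy, at $\sQ_\alpha(\bmm+\bh')$. Each $\alpha\notin I$ also has a second copy, at
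\[
\sQ_\alpha(\bmm+\bh'')-\sQ_\circ(\bmm+\bh'')+\sQ_\circ(\bmm+\bh').
\]
The indices in $I$ become fixed, with the function $\bar\nu$. All other copies keep their function and their type.

Setting $\bh''=\bh'$ shows that copies of different indices are distinct and are at least as far apart as before. The two copies of $\alpha\notin I$ are distinct, because $\sQ_\alpha-\sQ_\circ$ depends on $\bmm$. Since $*\notin I$, both conditions persist, with the first copy of $*$ as the new distinguished index.

The substitution $\bmm\mapsto\bmm+\bh'$ is an isometry, and the distance between the two copies of $\alpha$ is smaller than the distance from $\alpha$ to the pivot. So we have made a move on the free indices. Apply Lemma~\ref{L:PET} with $d=\max_jd_j,\ldots,1$ in turn. Afterwards every free index is at distance $0$ from $*$, which means that none remains. The moves depend only on the formal positions, so their number and the number of factors depend only on the pattern.

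For the last expression, Lemma~\ref{L:spread} and Corollary~\ref{C:spread} give a bound $O(w^{-c'})+o(1)$ with $c'>0$. Going back through \eqref{E:step} proves \eqref{E:strong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inv}]
Take $W=1$. By \eqref{E:major}, after dividing by a constant we may assume that $|f_i|\le\nu$ on $[N/2,3N]$. Write $p_i+\bv_i\cdot\ba$ as a constant plus $\sum_j\gamma_{ij}b_j$. The vectors $\gamma_i$ are distinct. Splitting $I_M$ into intervals shows that $S_{M,\br}$ is, up to $o(1)$, an average of block operators of the first kind.

Let $\eps'$ be the result of $k+1$ successive applications of Proposition~\ref{P:dense}, starting from $\eps/3$. It does not depend on the scales. Let $\Sigma=\{\sigma_1,\ldots,\sigma_J\}$ be given by Proposition~\ref{P:bounded} for $\eps'$.

Suppose that $\Omega_{M_j}>\eps$ for all $j$. Then there are translations $\br_j$ and signs for which
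\[
\CL=\tfrac12\,\E_{1\le j\le J}\pm\big(S_{M_j,\br_j}-S_{M_j,0}\big)
\]
exceeds $\eps/2$ on $(f_0,\ldots,f_k)$. By Proposition~\ref{P:dense}, $|\CL|\ge\eps'-o(1)$ on some functions bounded by $1$. But Proposition~\ref{P:bounded} gives $|\CL|\le\eps'/2$ on all such functions.
\end{proof}

\subsection{The averaged count}
Put $Z=[M^{D+1}]$ and
\[
\overline S_M(f)=\E_{n\in I_M}\E_{\bd,\bd'\in[1,Z]^\ell}\E_x\prod_{i=0}^kf\big(x+p_i(n)+\bv_i\cdot(\bd-\bd')\big).
\]
The next proposition is a variant of the theorem of Tao and Ziegler \cite{TZ1}. We prove it here because we need a constant that is independent of the scale.

\begin{proposition}\label{P:lower}
For every $\delta>0$ there is $c>0$ such that the following holds for every fixed $\sigma\in(0,\sigma_0]$ and large $N$. If $M=N^\sigma$, $0\le f\le\Lambda'$ and $\E_xf\ge\delta$, then $\overline S_M(f)\ge c$.
\end{proposition}

\begin{proof}
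We shall choose $w_0$ in terms of $\delta$. For some $b$ coprime to $W$, the function
\[
f^*(x)=C_K^{-1}\frac{\phi(W)}Wf(Wx+b)
\]
has mean at least $\delta/(2C_K)$ on $(N/W,2N/W]$. From now on, use $N/W$ in place of $N$ in the definitions of $\E_x$ and $\nu$. Then $0\le f^*\le\nu$.

Keep only the terms of $\overline S_M(f)$ in which the base point is $b$ modulo $W$, in which $W$ divides $n$ and $\bd-\bd'$, and in which $\bd-\bd'\in[1,Z/2]^\ell$. This gives $\overline S_M(f)\gg W^{-\ell-2}\CL(f^*,\ldots,f^*)$, where
\[
\CL(f_0,\ldots,f_k)=\E_{Wn\in I_M}\E_{\bd\in[1,Z/(2W)]^\ell}\E_x\prod_if_i\big(x+p_i(Wn)/W+\bv_i\cdot\bd\big).
\]
It suffices to bound $\CL(f^*,\ldots,f^*)$ from below. Choose $\mathbf u\in\Z^\ell$ so that the polynomials $p_i(t)+(\bv_i\cdot\mathbf u)t$ are distinct. Replacing $\bd$ by $\bd+n\mathbf u$ costs $o(1)$. After this substitution $\CL$ is an average of block operators of the second kind, so Propositions~\ref{P:vN}(ii) and~\ref{P:dense} apply to it.

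\smallskip
\emph{Step 1: the bounded case.}
Let $0\le g\le1$ and $\E_xg\ge\delta/(4C_K)$. Apply Lemma~\ref{L:BL} to linear polynomials, once for each coordinate of $\bd$. For a proportion $\gg_\delta1$ of the $\bd$, the function
\[
g_{\bd}(x)=\prod_{i_1,\ldots,i_\ell}g\Big(x+\sum_jv_{i_jj}d_j\Big)
\]
has mean $\gg_\delta1$. We have $g_{\bd}(x)\le g(x+\bv_i\cdot\bd)$ for each $i$. A further application of the lemma, to $g_{\bd}$ and the $p_i$, gives $\CL(g,\ldots,g)\ge c_2$ for large $N$, with $c_2>0$ independent of $W$ and $\sigma$. Put $\eps=c_2/(2k+2)$.

\smallskip
\emph{Step 2: test functions.}
Let $s$ and $H$ be as in Proposition~\ref{P:vN}(ii), and let $q$ be a modulus to be chosen. A \emph{basic function} is one of the form
\[
\varphi(x)=\E_{\bt\in[1,H]^s}B_{x-q(t_1+\cdots+t_s)}(\bt),
\]
with box functions $B_x$. Inequality \eqref{E:cut} says that $f_i$ correlates with a basic function. Let $\CT_r$ be the convex hull of the products of $r$ basic functions. It is invariant under translations and contains $\pm1$.

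We claim that there are $r$, $\delta_3>0$ and $q\ll_\eps W^{O_\eps(1)}$, with $r$ and $\delta_3$ independent of $W$, such that
\begin{equation}\label{E:inverse}
|f_i|\le\nu+1,\quad|\CL(f_0,\ldots,f_k)|\ge\eps
\quad\Longrightarrow\quad
\sup_{\varphi\in\CT_r}\E_xf_j\varphi\ge\delta_3\quad\text{for every }j.
\end{equation}
If $f_j$ is bounded, this holds with $r=1$: use Proposition~\ref{P:dense} on the other functions, and then Proposition~\ref{P:vN}(ii).

In general, fix $j$ and take $i\ne j$. By Proposition~\ref{P:dense} we may assume that $|f_i|\le1$. Perform the updates \eqref{E:update} with basic functions until $f_i-f_i'$ has sufficiently small correlation with all of them. By the bounded case just proved, replacing $f_i$ by $f_i'$ loses at most half of $|\CL|$. The function $f_i'$ is one of finitely many continuous functions of boundedly many basic functions, so we can approximate it uniformly by a polynomial in them. The error is controlled because $\CL(\nu+1,\ldots,\nu+1)\ll1$, by Corollary~\ref{C:spread}. Selecting one monomial, we replace $f_i$ by a product of boundedly many basic functions and keep $|\CL|\gg_\eps1$.

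Do this for each $i\ne j$. Then $\CL=\E_xf_j\varphi+o(1)$, where $\varphi$ is an average of products of translates of the new functions. Hence $\varphi\in\CT_r$ with $r$ bounded. We have used Proposition~\ref{P:vN}(ii) with finitely many accuracies, and they do not depend on $W$ or $q$. Taking $q$ to be the product of the corresponding moduli proves the claim.

\smallskip
\emph{Step 3: the majorant is orthogonal to the test functions.}
Put $H'=[H^{1/2}]$. For a basic function $\varphi$, the change of variables $\bt\mapsto\bt+\bt'$ shows that
\[
\bt'\longmapsto\varphi\big(x+q(t_1'+\cdots+t_s')\big),\qquad\bt'\in[1,H']^s,
\]
is within $O(H'/H)$ of an average of box functions. Products of box functions are box functions, so the same holds for every $\varphi\in\CT_{r'}$ with $r'$ fixed. By \eqref{E:box},
\[
|\E_x(\nu-1)\varphi|^{2^s}\le\E_{\bt^0,\bt^1\in[1,H']^s}\E_x\prod_{\omega\in\{0,1\}^s}(\nu-1)\Big(x+q\sum_jt_j^{\omega_j}\Big)+o(1).
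\]
Apply Lemma~\ref{L:sieve} with $w=w_0$, so that $\lambda_w=1$. The shifts are $q$ times a spread tuple. By \eqref{E:meanerror} the right side is
\[
\ll\big(1+O(w_0^{-1/2})\big)\prod_{p\mid q,\ p>w_0}(1+C/p)-1+o(1).
\]
Since $\log q\ll_\eps w_0$, the integer $q$ has $O_\eps(w_0/\log w_0)$ prime factors above $w_0$. Therefore
\begin{equation}\label{E:orth}
\sup_{\varphi\in\CT_{r'}}|\E_x(\nu-1)\varphi|\le O_\eps\big((\log w_0)^{-1/2^s}\big)+o(1).
\end{equation}

\smallskip
\emph{Step 4: a dense model.}
We follow the argument of \cite{Go,RTTV}; the use of test functions that are closed under products comes from \cite{Zh}. We may assume that $\delta_3\le\delta/(4C_K)$. We show that, for large $w_0$, there is $0\le g\le1$ with
\[
\sup_{\varphi\in\CT_r}\E_x(f^*-g)\varphi<\delta_3.
\]
If not, the minimax theorem gives $\varphi\in\CT_r$ with $\E_x(f^*-g)\varphi\ge\delta_3/2$ for all such $g$. Taking $g=\mathbf 1_{\varphi>0}$ yields $\E_x(\nu-1)\max(\varphi,0)\ge\delta_3/2$. Approximate $\max(t,0)$ on $[-1,1]$ within $\delta_3/10$ by a polynomial. Since $\E_x(\nu+1)=2+o(1)$, some bounded power of $\varphi$ has correlation $\gg_\eps1$ with $\nu-1$. This contradicts \eqref{E:orth} once $w_0$ is large in terms of $\delta$.

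Fix such a $w_0$. Testing with $\varphi=1$ gives $\E_xg\ge\delta/(4C_K)$. Telescoping, \eqref{E:inverse} and Step~1 now give
\[
\CL(f^*,\ldots,f^*)\ge\CL(g,\ldots,g)-(k+1)\eps\ge c_2/2.\qedhere
\]
\end{proof}

\subsection{Configurations in the primes}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Choose $\Psi$ supported in $U$ with $\int\Psi>0$, and put $f=\Lambda'\mathbf 1_E$. Then $\E_xf\ge\delta$.

Let $\br=\bd-\bd'+\mathbf s$, where $\bd,\bd'$ are uniform in $[1,Z]^\ell\cap\Z^\ell$ and $\mathbf s$ is uniform in $[0,1)^\ell$. For $n\in I_M$, the distributions of $\ba(n)+\br$ and $\br$ differ by $O(1/M)$ in total variation. Hence
\[
\E_{\br}S_{M,\br}(f,\ldots,f)=\Big(\int\Psi\Big)\overline S_M(f)+o(1).
\]
Given $\eps>0$, Theorem~\ref{T:inv} provides $M=N^\sigma$, with $\sigma\in\Sigma$, such that
\begin{equation}\label{E:final}
S_{M,0}(f,\ldots,f)\ge\Big(\int\Psi\Big)\overline S_M(f)-\eps-o(1).
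\end{equation}
The constant in Proposition~\ref{P:lower} does not depend on $\sigma$. So for small $\eps$ the right side is bounded below by a positive constant. The theorem follows, since $f\le\log(3N)$ on the relevant range and $|I_M|\sim M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
We are in case (B), with $\bv_0=0$ and $\bv_j=\mathbf e_j$. Put $f=\Lambda'\mathbf 1_E$, $\delta'=\E_xf\ge\delta$ and $Tf(x)=\E_{d,d'\in[1,Z]}f(x+d-d')$. Then $\overline S_M(f)=\E_xf\,(Tf)^\ell$, and
\[
\E_xf\,Tf=\E_x\big(\E_{d\in[1,Z]}f(x+d)\big)^2+o(1)\ge(\delta')^2-o(1).
\]
Jensen's inequality for the probability density $f/\delta'$ gives $\overline S_M(f)\ge\delta^{\ell+1}-o(1)$. Now use \eqref{E:final}, with $\int\Psi$ close to $1$ and a sufficiently small error, and recall that $f\le(1+o(1))\log N$.
\end{proof}

\end{document}
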